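\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\oc}{{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textbf{[#1]}}

\title{Coderelictions for Arbitrary Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Blute, Cockett, Lemay, and Seely proved that every deriving transformation for a \emph{monoidal} coalgebra modality is induced by a codereliction. We extend this to all coalgebra modalities by allowing the codereliction to live in a larger category. Every differential category has a strong monoidal functor into a complete and cocomplete $*$-autonomous model of differential linear logic, which has exactly the same smooth maps between the original objects and whose codereliction induces the given deriving transformation. No biproducts, negatives, or bialgebra structure are assumed. The functor is fully faithful and preserves the modality precisely when the modality is monoidal, in which case the earlier theorem is recovered.

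The change of category cannot be avoided: we give a bialgebra modality which has a deriving transformation but no codereliction. We also prove that two deriving transformations are equal if and only if they commute, and that there is at most one whenever the binary Seely map is monic. Uniqueness was previously known when this map is invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

A differential category \cite{BCS} carries a coalgebra modality $\oc$, whose coKleisli maps are regarded as smooth, and a deriving transformation $\dd:\oc A\otimes A\to\oc A$ which differentiates them. Differential linear logic uses instead a codereliction $\eta:A\to\oc A$, which together with a multiplication $\nabla$ on $\oc A$ gives the deriving transformation $(1\otimes\eta)\nabla$. Following work of Fiore \cite{Fiore}, Blute, Cockett, Lemay, and Seely \cite{BCLS} proved that, if the modality is monoidal, then every deriving transformation has this form. They also pointed to important differential categories which are not of this kind, such as those given by $\mathcal C^\infty$-rings and by Rota-Baxter algebras. The purpose of this paper is to extend their theorem to all coalgebra modalities.

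Several later results bear on this problem. Lemay \cite{Lemay} proved that a monoidal coalgebra modality has at most one codereliction. Vienney \cite{Vienney} showed that the binary Seely isomorphism alone forces the deriving transformation to be unique, and that in general there can be infinitely many. For the particular case of $\mathcal C^\infty$-rings, Cruttwell, Lemay, and Lucyshyn-Wright \cite{CLL} described a ``quasi-codereliction''. Closest to our result is the theorem of Garner and Lemay \cite{GL} that every small Cartesian differential category embeds fully in the coKleisli category of a model of intuitionistic differential linear logic. This applies to the coKleisli category of a differential category $\X$ with biproducts. However, passing to the coKleisli category discards the tensor product of $\X$, and the tensor product is needed even to write down $\dd$ or the comonoid structure of $\oc A$.

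Here we work with $\X$ itself. A \emph{linear extension} of $\X$ is a strong monoidal functor $J$ into a category with a monoidal coalgebra modality $Q$, together with a comparison $\kappa:QJA\to J\oc A$ which identifies maps $\oc A\otimes B\to B'$ with maps $QJA\otimes JB\to JB'$. Under this identification a codereliction for $Q$ induces a map $\oc A\otimes A\to\oc A$. Our main result, Theorem \ref{main}, is that for an arbitrary coalgebra modality the maps so induced are exactly the deriving transformations. The extension can moreover be chosen complete, cocomplete, and $*$-autonomous, so that it models classical differential linear logic.

It is natural to ask for more: that $J$ be fully faithful, that $\kappa$ be invertible, or that no extension be needed when $\oc$ already has a multiplication. We settle each of these. In the presence of biproducts, the first can be achieved exactly when $\oc$ has the nullary Seely isomorphism, and the second exactly when it has the binary one (Section \ref{seely}). For a monoidal modality both hold, and the theorem of \cite{BCLS} follows. The third fails, by a counterexample in Section \ref{examples}. The same methods strengthen Vienney's uniqueness theorem: in Section \ref{unique} we show that the binary Seely map need only be monic, and that, for any coalgebra modality, commuting deriving transformations coincide.

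The proof draws on several existing ideas. Differentiation by nilsquare elements in Euclidean modules comes from synthetic differential geometry \cite{Kock}. Its use with a rig of scalars, and its link with linear/non-linear adjunctions, were considered for tangent categories by MacAdam, Gallagher, and Lucyshyn-Wright \cite{MGL}. Presheaves are used for embedding theorems in \cite{Garner,GL}. Lemma \ref{extend} is a form of the square-zero extensions of \cite{BLO,CLLW}, and our codereliction is the derivative of the Dirac map, as it is for convenient vector spaces \cite{BET}. The passage to a $*$-autonomous category uses the self-dualization of \cite{HS}, whose exponential goes back to the Dialectica categories \cite{dP}; see \cite{KP} for their relation to differentiation. What allows us to keep the tensor product of $\X$, and to do without biproducts, is a site which contains infinitesimals of every type $A$ of $\X$ as well as infinitesimal scalars.

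\paragraph{Conventions:} We follow the notation of \cite{BCLS}. Thus $fg$ means $f$ followed by $g$, the monoidal unit is $K$, and the symmetry is $\sigma$. Coherence isomorphisms, including those of strong monoidal functors, are left implicit. ``Additive'' means enriched in commutative monoids, with $\otimes$ additive in each variable. We calculate with elements: the value of a linear map $f$ at $x$ is written $xf$, and that of an arbitrary map is written $f(x)$. The category $\X$ is assumed small; for a large one, pass to a larger universe.

\section{Differential Categories and Coderelictions}

In this section we collect the definitions and known results that will be used.

\begin{definition}
A \textbf{coalgebra modality} on a symmetric monoidal category is a comonad $(\oc,\delta,\varepsilon)$ with natural maps $\Delta:\oc A\to\oc A\otimes\oc A$ and $e:\oc A\to K$ which make $\oc A$ a cocommutative comonoid and $\delta$ a comonoid morphism. It is \textbf{monoidal} if it is also a symmetric monoidal comonad, with structure maps $m_\otimes$ and $m_K$, for which $\Delta$ and $e$ are monoidal transformations and $\oc$-coalgebra morphisms. An \textbf{additive linear category} is an additive symmetric monoidal category with a monoidal coalgebra modality.
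\end{definition}

\begin{definition}
A \textbf{deriving transformation} for a coalgebra modality on an additive symmetric monoidal category is a natural map $\dd:\oc A\otimes A\to\oc A$ satisfying:
\begin{description}
\item[\ax{d.1}] Constant Rule: $\dd e=0$;
\item[\ax{d.2}] Product Rule: $\dd\Delta=(\Delta\otimes1)\big((1\otimes\dd)+(1\otimes\sigma)(\dd\otimes1)\big)$;
\item[\ax{d.3}] Linear Rule: $\dd\varepsilon=e\otimes1$;
\item[\ax{d.4}] Chain Rule: $\dd\delta=(\Delta\otimes1)(\delta\otimes\dd)\dd$;
\item[\ax{d.5}] Interchange Rule: $(\dd\otimes1)\dd=(1\otimes\sigma)(\dd\otimes1)\dd$.
\end{description}
These data form a \textbf{differential category}.
\end{definition}

\begin{definition}
A \textbf{bialgebra modality} is a coalgebra modality with natural maps $\nabla:\oc A\otimes\oc A\to\oc A$ and $u:K\to\oc A$ which make $\oc A$ a commutative bialgebra and satisfy $\nabla\varepsilon=\varepsilon\otimes e+e\otimes\varepsilon$. A \textbf{codereliction} for it is a natural map $\eta:A\to\oc A$ satisfying:
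\begin{description}
\item[\ax{dC.1}] Constant Rule: $\eta e=0$;
\item[\ax{dC.2}] Product Rule: $\eta\Delta=\eta\otimes u+u\otimes\eta$;
\item[\ax{dC.3}] Linear Rule: $\eta\varepsilon=1$;
\item[\ax{dC.4}] Chain Rule: the map $\dd^\eta:=(1\otimes\eta)\nabla$ satisfies \ax{d.4}.
\end{description}
\end{definition}

When there are finite biproducts, the \textbf{nullary} and \textbf{binary Seely maps} are
\[ e:\oc0\to K \qquad\text{and}\qquad \chi:=\Delta(\oc(\pi_0)\otimes\oc(\pi_1)):\oc(A\oplus B)\to\oc A\otimes\oc B. \]

\begin{proposition}[{\cite[Sections 3 and 5--7]{BCLS}}]\label{known}\leavevmode
\begin{enumerate}[(i)]
\item If $\eta$ is a codereliction for a bialgebra modality, then $\dd^\eta$ is a deriving transformation.
\item The modality of an additive linear category is a bialgebra modality, with
\[ \nabla=(\delta\otimes\delta)m_\otimes\oc(\varepsilon\otimes e+e\otimes\varepsilon),\qquad u=m_K\oc(0), \]
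and $\oc(0)=eu$. A natural map $A\to\oc A$ which satisfies \ax{dC.3} and \ax{dC.4} is a codereliction for it.
\item In an additive linear category with finite biproducts, both Seely maps are invertible and $\nabla=\chi^{-1}\oc(\pi_0+\pi_1)$.
\end{enumerate}
\end{proposition}

We also use two standard facts from the semantics of linear logic \cite{Benton,Mellies}. If $F\dashv G$, where $F$ is a strong symmetric monoidal functor from a Cartesian monoidal category, then $FG$ is a monoidal coalgebra modality, whose comonoids are the images of the Cartesian ones. And for a monoidal coalgebra modality, $\otimes$ is the product in the category of $\oc$-coalgebras, with projections and diagonals on cofree coalgebras given by $e$ and $\Delta$.

\section{Linear Extensions}

In this section we explain how a codereliction in one category can induce a deriving transformation in another. From now on, $\oc$ is a coalgebra modality on an additive symmetric monoidal category $\X$.

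\begin{definition}
A \textbf{linear extension} of $(\X,\oc)$ consists of an additive linear category $(\Y,Q)$, an additive strong symmetric monoidal functor $J:\X\to\Y$, and a natural map $\kappa:QJA\to J\oc A$ such that:
\begin{description}
\item[\ax{E.1}] $\kappa J(\varepsilon)=\varepsilon$, \ $\kappa J(\delta)=\delta Q(\kappa)\kappa$, \ $\kappa J(e)=e$, \ and \ $\kappa J(\Delta)=\Delta(\kappa\otimes\kappa)$;
\item[\ax{E.2}] for all objects $A,B,B'$ of $\X$, the following function is a bijection:
\[ \X(\oc A\otimes B,B')\longrightarrow\Y(QJA\otimes JB,JB'),\qquad f\longmapsto(\kappa\otimes1)J(f). \]
\end{description}
Given a codereliction $\eta$ for $Q$, the family \textbf{induced} by $\eta$ is the unique $\dd:\oc A\otimes A\to\oc A$ with
\begin{equation}\label{induced}
(\kappa\otimes1)J(\dd)=(1\otimes\eta)\nabla\kappa .
\end{equation}
\end{definition}

Condition \ax{E.2} says that the extension neither adds nor identifies maps which are smooth in $A$ and linear in $B$. Taking $B=K$ gives a fully faithful functor between the coKleisli categories. An additive linear category is a linear extension of itself, with $J$ and $\kappa$ identities, and then \eqref{induced} is the usual formula $\dd=(1\otimes\eta)\nabla$.

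\begin{proposition}\label{sound}
The family induced by a codereliction on a linear extension is a deriving transformation.
\end{proposition}

\begin{proof}
Each equation to be checked has a domain of the form $\oc A\otimes B$. By \ax{E.2}, we may apply $J$ and precompose with $\kappa\otimes1$. Using \ax{E.1}, \eqref{induced}, and naturality, $\kappa$ can then be moved to the end. For example, the two sides of \ax{d.4} become
\begin{align*}
(\kappa\otimes1)J(\dd\delta)&=\dd^\eta\delta\,Q(\kappa)\kappa,\\
(\kappa\otimes1)J\big((\Delta\otimes1)(\delta\otimes\dd)\dd\big)&=(\Delta\otimes1)\big(\delta Q(\kappa)\otimes\dd^\eta\kappa\big)\dd^\eta\kappa
=(\Delta\otimes1)(\delta\otimes\dd^\eta)\dd^\eta\,Q(\kappa)\kappa .
\end{align*}
In the same way, each side of the naturality equation, \ax{d.1}, \ax{d.2}, \ax{d.3}, and \ax{d.5} becomes the corresponding side for $\dd^\eta$, followed respectively by $\kappa$, $1$, $\kappa\otimes\kappa$, $1$, and $\kappa$. All these equations hold for $\dd^\eta$ by Proposition \ref{known}(i).
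\end{proof}

\section{Promotions and Infinitesimals}\label{stages}

In this section we begin the proof of the converse by constructing a site. We fix a deriving transformation $\dd$ for $\oc$.

Let $\mathsf B[\X]$ be the biproduct completion of $\X$, whose objects are finite lists and whose maps are matrices. We use only its additive and monoidal structure, and do not extend $\oc$ to it. By a \emph{comonoid} we mean a cocommutative comonoid in $\mathsf B[\X]$.

For a comonoid $C$, let $\X_C$ have the objects of $\X$ and the hom-sets $\X_C(A,B)=\mathsf B[\X](C\otimes A,B)$. Composites and tensor products are formed by copying $C$. This is an additive symmetric monoidal category. We regard a map $f$ of $\X$ as a map of $\X_C$ by discarding $C$. A comonoid morphism $s:C'\to C$ gives an additive strict symmetric monoidal functor $s^*:\X_C\to\X_{C'}$ which fixes the maps of $\X$. An \textbf{element} of $A$ over $C$ is a map $K\to A$ of $\X_C$, that is, a map $C\to A$. Tensor products of elements are always taken in $\X_C$.

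\begin{definition}
A \textbf{promotion} on $C$ assigns to each element $x$ of each object $A$ of $\X$ an element $x^\dagger$ of $\oc A$, such that:
\begin{description}
\item[\ax{p.1}] $x^\dagger\varepsilon=x$;
\item[\ax{p.2}] $x^\dagger e=1$ and $x^\dagger\Delta=x^\dagger\otimes x^\dagger$;
\item[\ax{p.3}] $x^\dagger\oc(f)=(xf)^\dagger$ for every map $f:A\to B$ of $\X$;
\item[\ax{p.4}] $x^\dagger\delta=x^{\dagger\dagger}$.
\end{description}
A comonoid morphism $s$ \textbf{preserves promotions} if $s^*(x^\dagger)=(s^*x)^\dagger$ for all $x$.
\end{definition}

By \ax{p.3} and \ax{p.4}, for every $g:\oc A\to B$ in $\X$ we have
\begin{equation}\label{kleisli}
(x^\dagger g)^\dagger=x^\dagger\delta\,\oc(g).
\end{equation}

\begin{lemma}\label{cofree}
For each object $\Gamma$ of $\X$, the formula $y^\dagger=\delta\oc(y)$ defines a promotion on $\oc\Gamma$. If $C$ has a promotion, then $x\mapsto x^\dagger$ is a bijection from the elements of $\Gamma$ over $C$ to the comonoid morphisms $C\to\oc\Gamma$ which preserve promotions.
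\end{lemma}

\begin{proof}
On $\oc\Gamma$, the comonad laws give \ax{p.1}, \ax{p.3}, and \ax{p.4}, while \ax{p.2} holds because $\delta$ and $\oc(y)$ are comonoid morphisms. Over $C$, the map $x^\dagger$ is a comonoid morphism by \ax{p.2}, preserves promotions by \eqref{kleisli}, and determines $x$ by \ax{p.1}. If $s:C\to\oc\Gamma$ preserves promotions then, as $\varepsilon^\dagger=1_{\oc\Gamma}$, we have $s=s^*(\varepsilon^\dagger)=(s\varepsilon)^\dagger$.
\end{proof}

For an object $A$ of $\X$, make $K\oplus A$ a comonoid as follows. The counit is the first projection, and the comultiplication has identity components $K\to K\otimes K$, $A\to K\otimes A$, and $A\to A\otimes K$, all others being zero. Comparing components shows that a comonoid morphism $C\to K\oplus A$ is the same as an element $n$ of $A$ with $n\otimes n=0$. Put
\[ C[A]:=C\otimes(K\oplus A), \]
which is the product of these two comonoids. The first projection is written $p:C[A]\to C$, and we omit $p^*$ from the notation. The second projection is an element $\nu$ of $A$ with $\nu\otimes\nu=0$. Since $C[A]\otimes B$ is the biproduct of $C\otimes B$ and $C\otimes A\otimes B$, every map $B\to B'$ of $\X_{C[A]}$ has a unique expression
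\begin{equation}\label{normal}
f+(\nu\otimes1)g,\qquad f\in\X_C(B,B'),\quad g\in\X_C(A\otimes B,B').
\end{equation}

\begin{lemma}\label{extend}
A promotion on $C$ extends to a promotion on $C[A]$ by
\[ (x+\nu g)^\dagger:=x^\dagger+(x^\dagger\otimes\nu g)\dd\qquad(x\in\X_C(K,B),\ g\in\X_C(A,B)). \]
\end{lemma}

\begin{proof}
Put $w=(x^\dagger\otimes\nu g)\dd$. Then $w=\nu g'$, where $g'=(x^\dagger\otimes g)\dd$ lies in $\X_C$, and in particular $w\otimes w=0$. By \ax{d.3}, $w\varepsilon=\nu g$, which gives \ax{p.1}. By \ax{d.1} and \ax{d.2}, $we=0$ and $w\Delta=x^\dagger\otimes w+w\otimes x^\dagger$, which gives \ax{p.2}. Naturality of $\dd$ gives \ax{p.3}. Finally, \ax{d.4} gives
\[ (x^\dagger+w)\delta=x^{\dagger\dagger}+(x^{\dagger\dagger}\otimes w)\dd=(x^\dagger+w)^\dagger. \qedhere \]
\end{proof}

\begin{definition}
Let $C$ have a promotion. An element $n$ of $A$ is \textbf{infinitesimal} if $n\otimes n=0$ and, for all $B$, all $y\in\X_C(K,B)$, and all $h\in\X_C(A,B)$,
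\begin{equation}\label{taylor}
(y+nh)^\dagger=y^\dagger+(y^\dagger\otimes nh)\dd .
\end{equation}
\end{definition}

Zero elements are infinitesimal, and if $n$ is infinitesimal then so is every $nh$. The next lemma is where the interchange rule is needed.

\begin{lemma}\label{infini}
The element $\nu$ is infinitesimal over $C[A]$, and every infinitesimal element over $C$ remains infinitesimal over $C[A]$.
\end{lemma}

\begin{proof}
Using \eqref{normal}, write $y=x+v$ with $v=\nu g$, and $h=h_0+(\nu\otimes1)h_1$.

Since $\nu\otimes\nu=0$, we have $\nu h=\nu h_0$ and $y^\dagger\otimes\nu h=x^\dagger\otimes\nu h_0$. So for $n=\nu$ both sides of \eqref{taylor} equal $x^\dagger+(x^\dagger\otimes\nu(g+h_0))\dd$.

Now let $n$ be infinitesimal over $C$. Then $nh=a+b$, where $a=nh_0$ is an element over $C$ and $b=(\nu\otimes n)h_1=\nu(1\otimes n)h_1$. We have $a\otimes b=0$ because $n\otimes n=0$, and $v\otimes b=0$ because $\nu\otimes\nu=0$. Since $(x+a)^\dagger=x^\dagger+(x^\dagger\otimes a)\dd$, it follows that
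\begin{align*}
(y+nh)^\dagger&=(x+a)^\dagger+\big((x+a)^\dagger\otimes(v+b)\big)\dd\\
&=x^\dagger+\big(x^\dagger\otimes(a+v+b)\big)\dd+\big((x^\dagger\otimes a)\dd\otimes v\big)\dd,\\
y^\dagger+(y^\dagger\otimes nh)\dd&=x^\dagger+\big(x^\dagger\otimes(v+a+b)\big)\dd+\big((x^\dagger\otimes v)\dd\otimes a\big)\dd .
\end{align*}
These are equal by \ax{d.5}.
\end{proof}

Condition \eqref{taylor} quantifies over all elements, so there is no evident reason for it to be stable under an arbitrary change of comonoid. We therefore make a choice of infinitesimals part of the data.

\begin{definition}
A \textbf{stage} $c=(C,\dagger,I)$ is a comonoid with a promotion and a set $I$ of infinitesimal elements which contains the zero elements and is closed under $n\mapsto nh$, for $h$ in $\X_C$. A \textbf{morphism of stages} $s:c'\to c$ is a comonoid morphism which preserves promotions and satisfies $s^*I\subseteq I'$.
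\end{definition}

We regard $\oc\Gamma$ as a stage in which $I$ consists of the zero elements. For a stage $c$, Lemma \ref{infini} gives a stage $c[A]$ on $C[A]$, whose chosen infinitesimals are the elements $nh$ with $n\in I\cup\{\nu\}$ and $h$ in $\X_{C[A]}$. The projection $p:c[A]\to c$ is a morphism of stages.

\begin{proposition}\label{universal}
The assignment $r\mapsto(rp,r^*\nu)$ is a bijection between morphisms of stages $r:c'\to c[A]$ and pairs consisting of a morphism $s:c'\to c$ and an element $n\in I'$ of $A$.
\end{proposition}

\begin{proof}
As $n\otimes n=0$, there is a unique comonoid morphism $r$ with $rp=s$ and $r^*\nu=n$. It preserves promotions, since by \eqref{taylor}
\[ r^*\big((x+\nu g)^\dagger\big)=(s^*x)^\dagger+\big((s^*x)^\dagger\otimes n(s^*g)\big)\dd=\big(s^*x+n(s^*g)\big)^\dagger. \]
It sends $I\cup\{\nu\}$ into $I'$, and hence it sends all the chosen infinitesimals of $c[A]$ into $I'$.
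\end{proof}

\section{Constructing the Envelope}

In this section we construct a monoidal closed category $\Y$ and a strong monoidal functor $J:\X\to\Y$.

Let $\mathbb S$ be the full subcategory of stages of the form $\oc\Gamma[A_1]\cdots[A_k]$, for $k\ge0$. It is small. Let $\E$ be the topos of presheaves on $\mathbb S$, and write $\hat c$ for the presheaf represented by $c$. Define presheaves
\[ H(A,B)(c):=\X_C(A,B),\qquad JA:=H(K,A),\qquad R:=JK . \]
Let $D_A\subseteq JA$ be the subpresheaf of chosen infinitesimals, and put $D:=D_K$. Then $R$ is a commutative rig in $\E$, each $H(A,B)$ is an $R$-module, composition and tensor product are $R$-bilinear, and promotion is a map of presheaves $JA\to J\oc A$. We have $0\in D_A$, and for $t\in D$ and $a\in JA$ we have $t^2=0$ and $ta\in D_A$. Lemma \ref{cofree} and Proposition \ref{universal} say that
\begin{equation}\label{rep}
\widehat{\oc\Gamma}\cong J\Gamma,\qquad \widehat{c[A]}\cong\hat c\times D_A,
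\end{equation}
with universal elements $\varepsilon$ and $(p,\nu)$ respectively.

Let $\V$ be the category of $R$-modules in $\E$. It is complete, cocomplete, well-powered, and symmetric monoidal closed, with tensor product $\otimes_R$ and internal hom $[-,-]$. The free module functor $S\mapsto R[S]$ is strong monoidal, and $[R[S],M]\cong M^S$. Arguments with elements of modules take place in the internal language of $\E$.

\begin{definition}
An $R$-module $M$ is \textbf{Euclidean} (cf.\ \cite{Kock}) if the map $M\times M\to M^D$ which sends $(a,b)$ to $t\mapsto a+tb$ is invertible.
\end{definition}

In a Euclidean module we may \emph{compare coefficients}: if $a+tb=a'+tb'$ for all $t\in D$, then $a=a'$ and $b=b'$. No subtraction is involved.

\begin{lemma}\label{KL}
The following maps are invertible:
\begin{enumerate}[(i)]
\item $H(B,B')\times H(A\otimes B,B')\to H(B,B')^{D_A}$, sending $(f,g)$ to $n\mapsto f+(n\otimes1)g$;
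\item $H(A\otimes B,B')\to[JA,H(B,B')]$, sending $g$ to $a\mapsto(a\otimes1)g$.
\end{enumerate}
In particular, every $H(B,B')$ is Euclidean, and $H(A,B')\cong[JA,JB']$.
\end{lemma}

\begin{proof}
(i) By \eqref{rep} and the Yoneda lemma, $H(B,B')^{D_A}(c)\cong\X_{C[A]}(B,B')$. So this is \eqref{normal}. The case $A=K$ says that $H(B,B')$ is Euclidean.

(ii) The map is monic by (i). Let $\varphi:JA\to H(B,B')$ be linear. By (i) there are $f$ and $g$ with $n\varphi=f+(n\otimes1)g$ for all $n\in D_A$, and taking $n=0$ gives $f=0$. For $a\in JA$ and $t\in D$ we have $ta\in D_A$, so that
\[ t(a\varphi)=(ta)\varphi=t\big((a\otimes1)g\big). \]
Comparing coefficients, $a\varphi=(a\otimes1)g$.
\end{proof}

Let $\Y$ be the smallest full replete subcategory of $\V$ which is closed under small limits and contains the modules $(JB)^{\hat c}$, for $B$ in $\X$ and $c$ in $\mathbb S$. We call these modules \emph{basic}. They form a set.

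\begin{proposition}\label{reflect}\leavevmode
\begin{enumerate}[(i)]
\item Each $JB$ lies in $\Y$, and each object of $\Y$ is Euclidean.
\item The inclusion $\Y\subseteq\V$ has a left adjoint $L$. The category $\Y$ is additive, complete, cocomplete, and symmetric monoidal closed, with $M\otimes N=L(M\otimes_RN)$, unit $R$, and the internal hom of $\V$. The functor $L$ is strong symmetric monoidal.
\item For a map $f$ of $\V$, $Lf$ is invertible whenever $[f,JB]$ is invertible for all $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every module $P$ is a coequalizer of free modules, and a free module is a colimit of modules $R[\hat c]$. Hence $[P,JB]\in\Y$ for all $P$, and in particular $JB\in\Y$. The Euclidean modules are closed under limits and under $M\mapsto M^S$, and they include each $JB$. This proves (i).

The class of $M$ such that $[P,M]\in\Y$ for all $P$ is closed under limits. It contains the basic modules, since $[P,(JB)^{\hat c}]\cong[P\otimes_RR[\hat c],JB]$. Therefore
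\begin{equation}\label{ideal}
[P,M]\in\Y\qquad\text{for all }P\in\V\text{ and }M\in\Y .
\end{equation}
The class of modules whose maps to basic modules are jointly monic is also closed under limits, so the basic modules cogenerate $\Y$. The category $\Y$ is complete, and it is well-powered because its inclusion preserves pullbacks and hence monomorphisms. The special adjoint functor theorem \cite{ML} now gives $L$, and so $\Y$ is cocomplete. Day's reflection theorem \cite{Day} states that a reflective subcategory of a symmetric monoidal closed category which satisfies \eqref{ideal} is symmetric monoidal closed, with the reflected tensor product and unit, and that the reflector is strong monoidal. Maps out of $M\otimes N$ in $\Y$ correspond to bilinear maps, so $\otimes$ is additive in each variable. This proves (ii).

For (iii), the class of $M$ such that $\V(f,M)$ is bijective is closed under limits. It contains the basic modules, because $\V(f,(JB)^{\hat c})$ is the component of $[f,JB]$ at $c$. So it contains $\Y$.
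\end{proof}

\begin{proposition}\label{strong}
The functor $J:\X\to\Y$ is additive and strong symmetric monoidal.
\end{proposition}

\begin{proof}
The functor $J$ acts on maps by postcomposition, so it is additive. The maps $JA\otimes_RJB\to J(A\otimes B)$ given by the tensor product of elements, together with $R=JK$, make it lax symmetric monoidal. Applying $[-,JB']$ to such a map, and using $[J-,JB']\cong H(-,B')$, gives the isomorphism of Lemma \ref{KL}(ii). By Proposition \ref{reflect}(iii), $JA\otimes JB\to J(A\otimes B)$ is invertible.
\end{proof}

\section{Differentiation for Arbitrary Coalgebra Modalities}

In this section we give $\Y$ a codereliction which induces $\dd$, and so prove the main theorem.

The forgetful functor $G:\Y\to\E$ has the strong symmetric monoidal left adjoint $F=LR[-]$. Thus $Q:=FG$ is a monoidal coalgebra modality on $\Y$. Write $x\mapsto\pt x$ for the unit $GM\to GQM$. Maps $QM\otimes N\to N'$ of $\Y$ correspond to maps of presheaves $M\to[N,N']$, so they are determined by their values on the elements $\pt x\otimes v$. The same holds with several factors $QM$. The structure of $Q$ is given by
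\begin{gather*}
\pt xQ(f)=\pt{xf},\qquad\pt x\varepsilon=x,\qquad\pt x\delta=\pt{\pt x},\qquad\pt xe=1,\qquad\pt x\Delta=\pt x\otimes\pt x,\\
(\pt x\otimes\pt y)m_\otimes=\pt{x\otimes y},\qquad m_K=\pt1 .
\end{gather*}
By Proposition \ref{known}(ii), $(\pt x\otimes\pt y)\nabla=\pt{x+y}$ and $u=\pt0$.

Let $f:M\to N$ be a map of presheaves between objects of $\Y$, possibly depending on parameters. Since $N$ is Euclidean and $0\in D$, there is a unique $\partial f(x;v)$ such that
\[ f(x+tv)=f(x)+t\,\partial f(x;v)\qquad\text{for all }t\in D. \]
The following argument is standard in synthetic differential geometry. We include it because $R$ need not have negatives.

\begin{lemma}\label{linear}
The element $\partial f(x;v)$ is $R$-linear in $v$.
\end{lemma}

\begin{proof}
For $\lambda\in R$ and $t\in D$ we have $t\lambda\in D$, so $f(x+t\lambda v)=f(x)+t\lambda\,\partial f(x;v)$. This gives homogeneity. Since $t^2=0$, we have $t\,g(x+tv)=t\,g(x)$ for every $g:M\to N$. Taking $g=\partial f(-;w)$, we obtain
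\[ f(x+tv+tw)=f(x+tv)+t\,\partial f(x+tv;w)=f(x)+t\big(\partial f(x;v)+\partial f(x;w)\big).\qedhere \]
\end{proof}

Applying this to $f=\pt-$ at $x=0$ gives a map $\eta:M\to QM$ of $\Y$, characterized by
\begin{equation}\label{eta}
\pt{tv}=\pt0+t(v\eta)\qquad\text{for all }t\in D.
\end{equation}
Multiplying by $\pt x$, using $\nabla$, gives
\begin{equation}\label{dQ}
\pt{x+tv}=\pt x+t\,(\pt x\otimes v)\dd^\eta .
\end{equation}

\begin{proposition}\label{coder}
The map $\eta$ is a codereliction for $Q$.
\end{proposition}

\begin{proof}
In each case we apply a linear map to \eqref{eta} or \eqref{dQ} and compare coefficients.

\noindent Naturality: applying $Q(f)$ to \eqref{eta} gives $\pt0+t(v\eta Q(f))=\pt{t(vf)}=\pt0+t(vf\eta)$.

\noindent\ax{dC.1}: Applying $e$ gives $1+t(v\eta e)=1$.

\noindent\ax{dC.2}: Applying $\Delta$, and using $t^2=0$, gives
\[ \pt0\otimes\pt0+t(v\eta\Delta)=\pt{tv}\otimes\pt{tv}=\pt0\otimes\pt0+t\big(v\eta\otimes\pt0+\pt0\otimes v\eta\big). \]
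\ax{dC.3}: Applying $\varepsilon$ gives $t(v\eta\varepsilon)=tv$.

\noindent\ax{dC.4}: Put $w=(\pt x\otimes v)\dd^\eta$. Applying $\delta$ to \eqref{dQ}, and then using \eqref{dQ} for $QM$, gives
\[ \pt{\pt x}+t(w\delta)=\pt{\pt x+tw}=\pt{\pt x}+t\,(\pt{\pt x}\otimes w)\dd^\eta . \]
Hence $(\pt x\otimes v)\dd^\eta\delta=(\pt x\otimes v)(\Delta\otimes1)(\delta\otimes\dd^\eta)\dd^\eta$.
\end{proof}

Let $\kappa:QJA\to J\oc A$ be the linear map with $\pt x\kappa=x^\dagger$. We call $(\Y,Q,J,\kappa)$ the \textbf{envelope} of $(\X,\oc,\dd)$.

\begin{proposition}\label{envelope}
The envelope is a linear extension of $(\X,\oc)$, and $\eta$ induces $\dd$.
\end{proposition}

\begin{proof}
Evaluated at $\pt x$, the naturality of $\kappa$ is \ax{p.3}, and the equations of \ax{E.1} are \ax{p.1}, \ax{p.4}, and \ax{p.2}. For \ax{E.2}, Lemma \ref{KL}, \eqref{rep}, and the Yoneda lemma give bijections
\[ \Y(QJA\otimes JB,JB')\cong\E(JA,H(B,B'))\cong H(B,B')(\oc A)=\X(\oc A\otimes B,B'). \]
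They send $(\kappa\otimes1)J(f)$ first to $x\mapsto(x^\dagger\otimes1)f$, and then to its value at $x=\varepsilon$. Since $\varepsilon^\dagger=1_{\oc A}$, this value is $f$.

Finally, let $x,v\in JA$ and $t\in D$. Applying $\kappa$ to \eqref{dQ} and using \eqref{taylor} for the infinitesimal $t$, we obtain
\[ x^\dagger+t\,(\pt x\otimes v)\dd^\eta\kappa=(x+tv)^\dagger=x^\dagger+t\,(x^\dagger\otimes v)\dd . \]
Comparing coefficients gives \eqref{induced}.
\end{proof}

The envelope is a model of intuitionistic differential linear logic. It can be enlarged to a classical one without changing any of its hom-sets.

\begin{proposition}\label{classical}
The category $\Y\times\Y^{op}$ is a complete and cocomplete $*$-autonomous additive linear category with a codereliction. The functor $M\mapsto(M,0)$ from $\Y$ is fully faithful, additive, and strong symmetric monoidal, and it preserves the modality, its structure maps, and the codereliction.
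\end{proposition}

\begin{proof}
This is proved in Appendix \ref{app}.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
For any coalgebra modality on an additive symmetric monoidal category, the following are equivalent for a family of maps $\dd:\oc A\otimes A\to\oc A$:
\begin{enumerate}[(i)]
\item $\dd$ is a deriving transformation;
\item $\dd$ is induced by a codereliction on a linear extension;
\item $\dd$ is induced by a codereliction on a linear extension which is complete, cocomplete, and $*$-autonomous.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) $\Rightarrow$ (iii), compose the extension of Proposition \ref{envelope} with the embedding of Proposition \ref{classical}. The implication (iii) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (i) is Proposition \ref{sound}.
\end{proof}

\section{Seely Isomorphisms and the Envelope}\label{seely}

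In this section we determine when $J$ is fully faithful and when $\kappa$ is invertible. On both counts the envelope does as well as any linear extension can. By Proposition \ref{classical}, the same is true of its $*$-autonomous enlargement.

\begin{proposition}\label{nullary}
In any linear extension, $J$ is fully faithful if and only if there is a map $u:K\to\oc K$ in $\X$ with $ue=1$ and $eu=\oc(0)$. If $\X$ has a zero object, this holds if and only if the nullary Seely map is invertible.
\end{proposition}

\begin{proof}
In $\Y$ we have $Q(0)=eu$ and $ue=1$. So $h\mapsto e\otimes h$ identifies $\Y(JB,JB')$ with the set of maps $QJK\otimes JB\to JB'$ fixed by precomposition with $Q(0)\otimes1$. By \ax{E.2} and the naturality of $\kappa$, this set is identified with
\[ \{f:\oc K\otimes B\to B'\mid(\oc(0)\otimes1)f=f\}, \]
and $J(g)$ corresponds to $e\otimes g$. Thus $J$ is fully faithful exactly when $g\mapsto e\otimes g$ is a bijection onto this set, for all $B$ and $B'$.

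If $u$ exists, then $f\mapsto(u\otimes1)f$ is an inverse. Conversely, surjectivity applied to $f=\oc(0):\oc K\to\oc K$ gives $u$ with $eu=\oc(0)$. Then $eue=e$, so $ue=1$ by injectivity. Finally, if there is a zero object, then the idempotent $\oc(0)$ splits through $\oc0$. The last claim follows from the uniqueness of splittings.
\end{proof}

To study $\kappa$, consider the version of \ax{E.2} with two smooth variables:
\[ \Phi:\X(\oc\Gamma\otimes\oc A\otimes B,B')\longrightarrow\Y(QJ\Gamma\otimes QJA\otimes JB,JB'),\qquad f\longmapsto(\kappa\otimes\kappa\otimes1)J(f). \]

\begin{lemma}\label{Phi}
In any linear extension, if $\kappa$ is invertible then every $\Phi$ is bijective. In the envelope the converse also holds.
\end{lemma}

\begin{proof}
By \ax{E.2}, $\Phi$ is bijective if and only if $\Y(QJ\Gamma\otimes\kappa\otimes JB,JB')$ is. This gives the first claim.

In the envelope, consider the map $R[D_A]\to R\oplus JA$ with $n\mapsto(1,n)$. It is inverted by every $[-,JB']$, by Lemma \ref{KL}. Hence $F(D_A)\cong JK\oplus JA$ by Proposition \ref{reflect}(iii). For $c=\oc\Gamma[A_1]\cdots[A_k]$, \eqref{rep} now gives
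\[ F\hat c\cong QJ\Gamma\otimes(JK\oplus JA_1)\otimes\cdots\otimes(JK\oplus JA_k), \]
which is a finite biproduct of objects $QJ\Gamma\otimes JB$. So if every $\Phi$ is bijective, then so is $\Y(F\hat c\otimes\kappa,JB')$. This is the component of $[\kappa,JB']$ at $c$. By Proposition \ref{reflect}(iii), $\kappa$ is invertible.
\end{proof}

\begin{proposition}\label{binary}
Suppose $\X$ has finite biproducts. If $\kappa$ is invertible in some linear extension, then the binary Seely map is invertible. If the binary Seely map is invertible, then $\kappa$ is invertible in the envelope.
\end{proposition}

\begin{proof}
The functor $J$ preserves biproducts, since it is additive. By \ax{E.1} and naturality, $\kappa J(\chi)=\chi(\kappa\otimes\kappa)$, where the Seely map on the right is that of $Q$ and so is invertible. Thus \ax{E.2} for $\Gamma\oplus A$ identifies $\Phi$ with $\X(\chi\otimes B,B')$. These functions are all bijective if and only if $\chi$ is invertible. Now apply Lemma \ref{Phi}.
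\end{proof}

The two conditions together characterize the monoidal case, even without biproducts.

\begin{theorem}\label{monoidal}
For a differential category, the following are equivalent:
\begin{enumerate}[(i)]
\item its coalgebra modality underlies a monoidal coalgebra modality;
\item in its envelope, $J$ is fully faithful and $\kappa$ is invertible.
\end{enumerate}
In this case $\eta$ restricts to a codereliction $\eta_0$ for $\oc$, and $\dd=(1\otimes\eta_0)\nabla$.
\end{theorem}

\begin{proof}
Given (ii), the monoidal structure of $Q$ transports to $\oc$ along $J$ and $\kappa$.

Assume (i). Then $J$ is fully faithful by Propositions \ref{known}(ii) and \ref{nullary}. Put $Z=\oc\Gamma\otimes\oc A$, $p_0=\varepsilon\otimes e$, $p_1=e\otimes\varepsilon$, and
\[ \omega=(\delta\otimes\delta)m_\otimes:Z\to\oc Z,\qquad\xi=\Delta(\oc(p_0)\otimes\oc(p_1)):\oc Z\to Z. \]
The coalgebra $(Z,\omega)$ is the product of the cofree coalgebras $\oc\Gamma$ and $\oc A$, and $\xi$ is the pairing of $\oc(p_0)$ and $\oc(p_1)$. So $\xi$ is a coalgebra morphism: $\xi\omega=\delta\oc(\xi)$. The coalgebra morphisms $\omega\oc(p_i)$ are the projections, as one sees by composing with $\varepsilon$. Hence $\omega\xi=1$.

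Define $q:QJZ\to QJ\Gamma\otimes QJA$ and $j:QJ\Gamma\otimes QJA\to QJZ$ by
\[ \pt zq=\pt{zp_0}\otimes\pt{zp_1},\qquad(\pt x\otimes\pt y)j=\pt{x^\dagger\otimes y^\dagger}. \]
By \ax{p.1}--\ax{p.3}, $jq=1$ and $q(\kappa\otimes\kappa)=\kappa J(\xi)$. By \eqref{kleisli}, $\pt zqj\kappa=(z^\dagger\xi)^\dagger=z^\dagger\xi\omega$. Thus $qj\kappa=q(\kappa\otimes\kappa)J(\omega)$, and therefore
\begin{equation}\label{jk}
j\kappa=(\kappa\otimes\kappa)J(\omega).
\end{equation}

We show that $\Phi$ is bijective. We have $(q\otimes1)\Phi(f)=(\kappa\otimes1)J((\xi\otimes1)f)$, which determines $f$ by \ax{E.2} and $\omega\xi=1$. Given $h$ in the codomain of $\Phi$, use \ax{E.2} to write $(q\otimes1)h=(\kappa\otimes1)J(g)$. Then $h=(j\kappa\otimes1)J(g)=\Phi((\omega\otimes1)g)$ by \eqref{jk}. So $\kappa$ is invertible by Lemma \ref{Phi}.

Finally take $\Gamma=A$, so that $\nabla=\omega\oc(p_0+p_1)$. By \eqref{jk},
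\[ (x^\dagger\otimes y^\dagger)\nabla=(x^\dagger\otimes y^\dagger)^\dagger\oc(p_0+p_1)=(x+y)^\dagger, \]
and also $0^\dagger=0^\dagger\oc(0)=0^\dagger eu=u$. Thus $\kappa$ preserves $\nabla$ and $u$ as well as the structure in \ax{E.1}. The map $\eta_0$ defined by $J(\eta_0)=\eta\kappa$ is therefore a codereliction, and \eqref{induced} becomes $\dd=(1\otimes\eta_0)\nabla$.
\end{proof}

The last assertion is the theorem of \cite[Section 6]{BCLS} that deriving transformations for monoidal modalities come from coderelictions. That theorem was not used in the proof.

\section{Uniqueness of Deriving Transformations}\label{unique}

In this section we compare two deriving transformations for one modality. The idea is to apply Lemma \ref{extend} once with each of them, in the two possible orders.

\begin{theorem}\label{uniq}
Let $\dd$ and $\dd'$ be deriving transformations for the same coalgebra modality.
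\begin{enumerate}[(i)]
\item $\dd=\dd'$ if and only if $(\dd\otimes1)\dd'=(1\otimes\sigma)(\dd'\otimes1)\dd$.
\item If $\X$ has finite biproducts and the binary Seely map is monic, then $\dd=\dd'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $A$, and let $C=\oc A\otimes(K\oplus A)\otimes(K\oplus K)$. The three factors give elements $x=\varepsilon$ and $\nu$ of $A$, and an element $t$ of $K$. We extend the promotion $\dagger$ of $\oc A$ to $C$ in two ways. For $\dagger_1$, first adjoin $\nu$ using $\dd$, and then $t$ using $\dd'$. For $\dagger_2$, first adjoin $t$ using $\dd'$, and then $\nu$ using $\dd$. Call an element $w$ \emph{good} if $w^{\dagger_1}=w^{\dagger_2}$. By definition,
\[ (x+\nu\otimes t)^{\dagger_1}=x^\dagger+(x^\dagger\otimes\nu\otimes t)\dd',\qquad(x+\nu\otimes t)^{\dagger_2}=x^\dagger+(x^\dagger\otimes\nu\otimes t)\dd . \]
On the summand $\oc A\otimes A\otimes K$ of $C$ which belongs to $\nu\otimes t$, these two maps restrict to $\dd'$ and $\dd$. So it suffices to show that $x+\nu\otimes t$ is good.

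By \eqref{kleisli}, if $w$ is good then so is $w^{\dagger_1}g$ for every map $g$ of $\X$. It therefore suffices to find a good element $w$ and maps $p_0,p_1,p_2$ of $\X$ with
\[ wp_0=x,\qquad wp_1=\nu,\qquad wp_2=t, \]
for then $x+\nu\otimes t=w^{\dagger_1}\big(\varepsilon p_0+\Delta(\varepsilon p_1\otimes\varepsilon p_2)\big)$.

Call $w$ \emph{affine} if $w=w_0+v+v'$, where $v=\nu g$, $v'=tg'$, and $w_0,g,g'$ lie in $\X_{\oc A}$. The two promotions of such an element are obtained by adding to $w_0^\dagger+(w_0^\dagger\otimes v)\dd+(w_0^\dagger\otimes v')\dd'$ the respective terms
\begin{equation}\label{mixed}
\big((w_0^\dagger\otimes v)\dd\otimes v'\big)\dd'\qquad\text{and}\qquad\big((w_0^\dagger\otimes v')\dd'\otimes v\big)\dd .
\end{equation}
In particular $x$, $\nu$, and $t$ are good, since for each of them both terms vanish.

(i) If $\dd=\dd'$, the equation is \ax{d.5}. Conversely, the equation makes the two terms in \eqref{mixed} equal, so every affine element is good. Take the affine element
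\[ w=x^\dagger\otimes0^\dagger\otimes0^\dagger+x^\dagger\otimes(0^\dagger\otimes\nu)\dd\otimes0^\dagger+x^\dagger\otimes0^\dagger\otimes(0^\dagger\otimes t)\dd \]
of $\oc A\otimes\oc A\otimes\oc K$. By \ax{d.1} and \ax{d.3}, the maps $\varepsilon\otimes e\otimes e$, $e\otimes\varepsilon\otimes e$, and $e\otimes e\otimes\varepsilon$ send it to $x$, $\nu$, and $t$.

(ii) For any promotion and any element $(y,z)$ of a biproduct, \ax{p.2} and \ax{p.3} give $(y,z)^\dagger\chi=y^\dagger\otimes z^\dagger$. As $\chi$ is monic, a pair of good elements is good. So we may take $w=(x,(\nu,t))$, with the three projections.
\end{proof}

Vienney \cite{Vienney} proved (ii) when the binary Seely map is invertible, by reduction to Lemay's theorem \cite{Lemay}.

\section{Separating Examples}\label{examples}

In this section we give examples which separate the conditions above, and which show that the extension in Theorem \ref{main} cannot be dispensed with.

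\begin{example}
The free $\mathcal C^\infty$-ring monad makes the opposite of the category of real vector spaces a differential category, with the nullary but not the binary Seely isomorphism \cite{CLL}. By Theorem \ref{main} and Proposition \ref{nullary}, this category embeds fully and strong monoidally in a model of classical differential linear logic, whose codereliction induces the usual differentiation of smooth functions. By Proposition \ref{binary}, no linear extension preserves the modality.
\end{example}

\begin{example}
Let $\oc$ be a monoidal coalgebra modality with a codereliction, on a category with finite biproducts. The modality $\oc^BA=\oc B\otimes\oc A$ of \cite[Section 8]{BCLS} has a deriving transformation. Up to symmetry its binary Seely map is $\Delta_B\otimes\chi$. This is always split monic, but it is not a natural isomorphism unless $\Delta_B$ is invertible. By Theorem \ref{uniq}(ii), the deriving transformation of $\oc^B$ is unique for every $B$.
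\end{example}

\begin{example}
Vienney \cite{Vienney} constructs modalities with infinitely many deriving transformations. Each of these is induced by a codereliction, and by Theorem \ref{uniq}(i) no two of them commute. A linear extension has at most one codereliction \cite{Lemay}, so the extension in Theorem \ref{main} must depend on $\dd$.
\end{example}

For a bialgebra modality it makes sense to ask for a codereliction in $\X$ itself. There need not be one.

\begin{theorem}
There is a bialgebra modality which has exactly one deriving transformation and no codereliction.
\end{theorem}

\begin{proof}
We construct the dual structure on vector spaces over a field $k$, writing functions on the left. Consider commutative $k[b]$-algebras equipped with an idempotent $k[b]$-algebra endomorphism $\phi$. The free such algebra on a vector space $V$ is
\[ SV=k[b]\otimes\mathsf{Sym}(V\oplus\overline V),\qquad\phi(v)=\phi(\bar v)=\bar v, \]
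where $\overline V$ is a second copy of $V$. The resulting monad $S$ is an algebra modality, that is, the dual of a coalgebra modality. For $f\in SV$, write $[f]$ and $\overline{[f]}$ for the corresponding generators of $SSV$. The multiplication $\mu$ of the monad is the $k[b]$-algebra map with $\mu[f]=f$ and $\mu\overline{[f]}=\phi(f)$.

Let $\dd:SV\to SV\otimes V$ be the $k[b]$-linear derivation with $\dd(v)=1\otimes v$ and $\dd(\bar v)=0$. It is natural. It satisfies the constant, product, linear, and interchange rules, because it is polynomial differentiation in the unbarred variables. The two sides of the chain rule are $k[b]$-linear derivations $SSV\to SV\otimes V$ along $\mu$. Both send $[f]$ to $\dd(f)$. Both send $\overline{[f]}$ to $0$, since $\phi(f)$ contains no unbarred variables. Hence $\dd$ is a deriving transformation. The Seely map $SV\otimes SW\to S(V\oplus W)$ is surjective, so by the dual of Theorem \ref{uniq}(ii) there is no other.

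Now put $\tilde v=\bar v+bv$. This is an invertible change of generators, natural in $V$, so $SV\cong\mathsf{Sym}(kb\oplus V\oplus\widetilde V)$. Declaring $b$, $v$, and $\tilde v$ to be primitive gives a natural commutative and cocommutative bialgebra structure on $SV$. Since each $v$ is primitive, this is the dual of a bialgebra modality.

A codereliction for it would be a map $\lambda:SV\to V$, with $\lambda(1)=0$, whose associated deriving transformation is necessarily $\dd$. As $\tilde v$ is primitive, this gives
\[ \dd(\tilde v)=\tilde v\otimes\lambda(1)+1\otimes\lambda(\tilde v)=1\otimes\lambda(\tilde v). \]
But $\dd(\tilde v)=b\otimes v$, which does not lie in $1\otimes V$ when $v\ne0$.
\end{proof}

\section{Conclusion}

The equivalence between deriving transformations and coderelictions extends to all coalgebra modalities, provided the codereliction may live in a linear extension, and it fails without that proviso. The rules \ax{d.1}--\ax{d.5} thus describe exactly the structure that a coalgebra modality inherits from a model of differential linear logic. The two Seely maps have separate roles in this comparison. The nullary map decides whether the linear maps are unchanged by the extension, and the binary map decides whether the modality can be preserved. Where differentiation is not unique, each deriving transformation is still induced by a codereliction, and the ambiguity lies in the choice of extension.

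\appendix

\section{Proof of Proposition \ref{classical}}\label{app}

In this appendix we recall the self-dualization of $\Y$ and its exponential \cite{HS,dP}, and then construct the codereliction.

Write $f^\flat$ for the second component of a map $f$ of $\Y\times\Y^{op}$, which points backwards. This category is the Chu construction of $\Y$ at the zero object \cite{Barr}. It is therefore $*$-autonomous, with unit $(R,0)$, duality $(M,X)^\perp=(X,M)$, and
\[ (M,X)\otimes(N,Z)=(M\otimes N,\ [N,X]\oplus[M,Z]),\qquad(f\otimes g)^\flat=[g,f^\flat]\oplus[f,g^\flat]. \]
Sums of maps, limits, and colimits are formed componentwise, and the formula shows that $\otimes$ is additive in each variable.

To obtain the modality, let $\mathbb L$ have as objects the pairs $(S,X)$ with $S\in\E$ and $X\in\Y$. A map $(S,X)\to(T,Z)$ is a pair of maps $f:S\to T$ and $g:S\to[Z,X]$ in $\E$. The composite of $(f,g)$ and $(f',g')$ has second component $s\mapsto g'(f(s))\,g(s)$. This category has terminal object $(1,0)$ and products $(S\times T,X\oplus Z)$. Since $\Y(Z,X^S)\cong\E(S,[Z,X])$, the functor $(M,X)\mapsto(GM,X)$ has a left adjoint $\widetilde F$, given by
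\[ \widetilde F(S,X)=(FS,X^S),\qquad\widetilde F(f,g)^\flat:h\longmapsto\big(s\mapsto h(f(s))\,g(s)\big). \]
We have $\widetilde F(1,0)\cong(R,0)$ and
\[ \widetilde F(S,X)\otimes\widetilde F(T,Z)\cong\big(FS\otimes FT,\ (X^S)^T\oplus(Z^T)^S\big)\cong\widetilde F(S\times T,X\oplus Z). \]
In the second component these isomorphisms only regroup the arguments of functions, so they are natural and coherent. Hence $\widetilde F$ is strong symmetric monoidal, and $\widetilde Q(M,X)=(QM,X^M)$ is a monoidal coalgebra modality.

The first components of its structure maps are those of $Q$. The second components are read off from the adjunction, using Proposition \ref{known}(iii) for $\nabla$. We denote a function by its value at the variables $x,y,v\in M$.
\begin{align*}
\widetilde Q(f)^\flat&:h\mapsto h(xf)f^\flat, & \varepsilon^\flat&:a\mapsto\text{the constant }a,\\
\delta^\flat&:h\mapsto h(\pt x,x), & \Delta^\flat&:(h_1,h_2)\mapsto h_1(x,x)+h_2(x,x),\\
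\nabla^\flat&:h\mapsto\big(h(x+y),\,h(x+y)\big).
\end{align*}

Let $\tilde\eta:(M,X)\to\widetilde Q(M,X)$ have first component $\eta$ and second component $h\mapsto h(0)$. It is natural because linear maps preserve $0$. It satisfies \ax{dC.3} because the constant function $a$ takes the value $a$ at $0$. By Proposition \ref{known}(ii), it remains to check the chain rule for $\tilde\dd=(1\otimes\tilde\eta)\nabla$. In the first component this is Proposition \ref{coder}.

For the second component, \eqref{eta} shows that precomposing a map out of $QM$ with $\eta$ differentiates the corresponding function at $0$. Hence
\[ \tilde\dd^\flat:h\mapsto\big(\partial h(x;v),\ h(x)\big). \]
Let $h:QM\times M\to X$ be an element of the second component of $\widetilde Q\widetilde Q(M,X)$, with partial derivatives $\partial_1h$ and $\partial_2h$. Put $k(x)=h(\pt x,x)$. Then $(\tilde\dd\delta)^\flat$ sends $h$ to $(\partial k(x;v),k(x))$.

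On the other side, $((\delta\otimes\tilde\dd)\tilde\dd)^\flat$ sends $h$ to a triple, with one entry for each factor of $\widetilde Q(M,X)\otimes\widetilde Q(M,X)\otimes(M,X)$:
\[ \Big(\partial_1h\big(\pt x,x;(\pt y\otimes v)\dd^\eta\big),\quad\partial_2h(\pt x,y;v),\quad h(\pt x,y)\Big). \]
The map $(\Delta\otimes1)^\flat$ then sets $y=x$ and adds the first two entries. So, writing $w=(\pt x\otimes v)\dd^\eta$, the chain rule reduces to
\[ \partial k(x;v)=\partial_1h(\pt x,x;w)+\partial_2h(\pt x,x;v). \]
This follows by comparing coefficients, since by \eqref{dQ} and $t^2=0$,
\[ k(x+tv)=h(\pt x+tw,\ x+tv)=k(x)+t\big(\partial_1h(\pt x,x;w)+\partial_2h(\pt x,x;v)\big). \]
Thus $\tilde\eta$ is a codereliction.

Finally, the objects $(M,0)$ include the unit and are closed under $\otimes$ and $\widetilde Q$. Maps between them have trivial second components, and in the first component all the structure is that of $\Y$. This proves the claims about $M\mapsto(M,0)$. \hfill$\Box$

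\end{document}
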